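\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pii}{2\pi\mathrm{i}}

\begin{document}

\title[A short proof of the two-time asymptotics]{A short proof of the long and short time asymptotics of the two-time distribution}
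\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-time distribution is the limiting joint law of the heights of a curved KPZ interface at two different times. Johansson expanded it to second order when the times are far apart, and found its behaviour when they are close. We give a short proof of both results, including the error estimates. We factorize the underlying Fredholm determinant so that the earlier time enters the second factor through one entire function of two variables. The coefficients are then read off from the value and the gradient of this function at the origin. The computation also corrects a few terms in the second order coefficient.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
This paper concerns the joint law of the heights at two times in discrete polynuclear growth, when the two times are very far apart or very close. We describe the model through last-passage percolation. Give the sites of the positive quadrant independent weights, each equal to $k\ge0$ with probability $(1-q)q^k$, and let $L(m,n)$ be the largest total weight of an up/right path from $(1,1)$ to $(m,n)$. Ignoring integer parts, the rescaled height is
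\[
\mathcal H_T(\eta,t)=\frac{L\big(tT+c_1\eta(tT)^{2/3},\,tT-c_1\eta(tT)^{2/3}\big)-c_2tT}{c_3(tT)^{1/3}},
\]
where $c_1=q^{-1/6}(1+\sqrt q)^{2/3}$, $c_2=2\sqrt q/(1-\sqrt q)$ and $c_3=q^{1/6}(1+\sqrt q)^{1/3}/(1-\sqrt q)$. Johansson \cite{Jtt} showed that for $0<t_1<t_2$ the limit
\[
F_{tt}(\xi_1,\eta_1;\xi_2,\eta_2;\alpha)=\lim_{T\to\infty}\mathbb P[\mathcal H_T(\eta_1,t_1)\le\xi_1,\ \mathcal H_T(\eta_2,t_2)\le\xi_2],
\qquad \alpha=\Big(\frac{t_1}{t_2-t_1}\Big)^{1/3},
\]
exists, and he expressed it as a contour integral of a Fredholm determinant. Its marginals are $F_2(\xi_i+\eta_i^2)$, where $F_2$ is the GUE Tracy--Widom distribution function.

In \cite{Jls} he expanded $F_{tt}$ up to an error $O(\alpha^3)$ in the \emph{long time limit} $\alpha\to0$. He also found the law of the rescaled height increment in the \emph{short time limit} $\alpha\to\infty$. The proofs start from a $2\times2$ matrix kernel built from ten scalar kernels \cite[Proposition 6.1]{Jtt}. Each of the ten is expanded in $\alpha$, and the resulting traces are expanded in the contour variable and collected. The remainder estimates and part of the algebra are only indicated.

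We prove both theorems, for all values of the parameters, directly from the original formula of \cite{Jtt}. The idea is to do the algebra before expanding. Lemma \ref{LemFactor} writes the determinant as a product of two. The first factor does not depend on $\alpha$. The second is a perturbation of the Tracy--Widom determinant, described by an entire function $\Theta$ of two variables which does not depend on $\alpha$ either. For small $\alpha$ the perturbation has rank one to leading order, so a single trace gives the expansion up to $O(\alpha^3)$. The contour integral is then a residue at infinity. Our second order coefficient differs in a few terms from the one printed in \cite{Jls}; see Remark \ref{RemCorr}.

The two limits were first studied with the non-rigorous replica method, by de Nardis and Le Doussal \cite{dNLD1} and by Le Doussal \cite{LD}. For the covariance of the two heights, see \cite{FS,FO,BG}. Multi-time formulas were obtained in \cite{JR,Liu}, and Rahman \cite{Rah} has simplified the first of these. We know of no proof of the two theorems other than the one in \cite{Jls}.

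Several of our ingredients have precedents. The second determinant in Lemma \ref{LemFactor} is, after rescaling, that of a Schur complement in Johansson's matrix kernel. The symmetry in Lemma \ref{LemSym} is his, \cite[(6.26)]{Jtt}, and we use it as he does in \cite{Jls}. De Nardis and Le Doussal \cite{dNLD2} wrote the kernel of \cite{Jtt} in terms of projections in order to study a different regime, $\xi_1\to\infty$. The role of $\Theta$ resembles that of the function of two variables through which the initial condition enters the formulas of Liao and Liu \cite{LL}. Apart from the formula recalled in Section \ref{secFormula}, we use only standard facts about Fredholm determinants \cite{Sim} and about $F_2$.

\medskip
\noindent{\bf Notation.} We write $1(\cdot)$ for an indicator, $\gamma_r$ for the circle $|u|=r$ run counterclockwise, and $\Gamma_d$ for the line $\re z=d$ run upwards. The pairing $\langle f,g\rangle=\int_0^\infty fg$ is bilinear, $f\otimes g$ has kernel $f(v_1)g(v_2)$, and $E_z(v)=e^{zv}$. A star denotes the transposed kernel, and $\|\cdot\|_1$ is the trace norm. We put $\alpha'=(1+\alpha^3)^{1/3}$.

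\subsection{Results for the long time limit}
We keep the notation of \cite{Jls}. For $i=1,2$ let
\[
A_{i,\pm}(v)=\Ai(\xi_i+\eta_i^2+v)\,e^{\pm(\xi_i+v)\eta_i\pm2\eta_i^3/3},\qquad A_{i,\pm}^{(1)}=-A_{i,\pm}'.
\]
Let $\bA_{i,\pm}$ be the operator on $L^2(\R_+)$ with kernel $A_{i,\pm}(v_1+v_2)$, and put $\bK_i=\bA_{i,+}\bA_{i,-}$. In terms of the Airy kernel $K_{\Ai}(x,y)=\int_0^\infty\Ai(x+s)\Ai(y+s)\,ds$, the kernel of $\bK_i$ is $e^{\eta_i(v_1-v_2)}K_{\Ai}(\xi_i+\eta_i^2+v_1,\xi_i+\eta_i^2+v_2)$. Hence
\begin{equation}\label{TW}
\det(\bI-\bK_i)=F_2(\xi_i+\eta_i^2)>0 .
\end{equation}
Changing the sign of $\eta_i$ exchanges $A_{i,+}$ with $A_{i,-}$, and $\bK_i$ with $\bK_i^*$.

The later time enters the expansion through
\[
a_0(\xi_2,\eta_2)=\langle A_{2,+},(\bI-\bK_2^*)^{-1}A_{2,-}\rangle,\qquad
a_1(\xi_2,\eta_2)=\langle A_{2,+},(\bI-\bK_2^*)^{-1}A_{2,-}^{(1)}\rangle .
\]
The earlier time enters through $r_1=\Tr(\bI-\bK_1)^{-1}\bK_1$ and, for $\epsilon_1,\epsilon_2,s\in\{0,1\}$, the numbers
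\begin{align*}
b_{k,s}(\epsilon_1,\epsilon_2)&=\int_{\R_+^2}\big(\bA_{1,-}^{\epsilon_1}(\bI-\bK_1)^{-k}\bA_{1,+}^{\epsilon_2}\big)(\lambda_1,\lambda_2)\,\lambda_2^s\,d^2\lambda,\qquad(\epsilon_1,\epsilon_2)\ne(0,0),\\
b_{k,s}(0,0)&=\int_{\R_+^2}\big((\bI-\bK_1)^{-k}\bK_1\big)(\lambda_1,\lambda_2)\,\lambda_2^s\,d^2\lambda .
\end{align*}
Write $b_k=b_{k,0}$, and define four functions of $(\xi_1,\eta_1)$ by
\begin{align*}
\psi_1&=\xi_1-b_1(0,0)+b_1(1,0)+b_1(0,1)-b_1(1,1),\\
\psi_2&=-(b_1-b_2)(0,0)+(b_1-b_2)(1,0)+(b_1-b_2)(0,1)+b_2(1,1),\\
\phi_1&=\tfrac12\xi_1^2-\eta_1+b_{1,1}(0,0)-b_{1,1}(1,0)+b_{1,1}(0,1)-b_{1,1}(1,1)+\xi_1[b_1(0,1)-b_1(1,1)],\\
\phi_2&=(b_{1,1}-b_{2,1})(0,0)-(b_{1,1}-b_{2,1})(1,0)+(b_{1,1}-b_{2,1})(0,1)+b_{2,1}(1,1)\\
&\qquad+\xi_1[(b_1-b_2)(0,1)+b_2(1,1)].
\end{align*}
The following is \cite[Theorem 1.1]{Jls}, with $\phi_1$ and $\phi_2$ corrected.

\begin{theorem}\label{ThmLong}
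Fix $\xi_1,\eta_1,\xi_2,\eta_2\in\R$. As $\alpha\to0$,
\[
F_{tt}(\xi_1,\eta_1;\xi_2,\eta_2;\alpha)=F_2(\xi_1+\eta_1^2)F_2(\xi_2+\eta_2^2)(1+e_1\alpha+e_2\alpha^2)+O(\alpha^3),
\]
where
\begin{align*}
e_1&=a_0(\xi_2,\eta_2)\big[r_1\psi_1(\xi_1,\eta_1)+\psi_2(\xi_1,\eta_1)\big],\\
e_2&=a_1(\xi_2,\eta_2)\big[r_1\phi_1(\xi_1,-\eta_1)+\phi_2(\xi_1,-\eta_1)\big]
+a_1(\xi_2,-\eta_2)\big[r_1\phi_1(\xi_1,\eta_1)+\phi_2(\xi_1,\eta_1)\big].
\end{align*}
\end{theorem}

\begin{remark}\label{RemCorr}
Our $e_1$, and the form of $e_2$, are exactly those of \cite{Jls}. However, in the arXiv version, which is the one we have used, $\phi_1$ has $b_{0,1}(0,1)-b_{0,1}(1,0)$ in place of our term $b_{1,1}(0,1)$, and $\phi_2$ has the extra terms $-b_{0,1}(1,0)-b_{0,1}(0,1)$. For $\eta_1=\eta_2=0$ this changes $e_2$ by
\[
-2a_1(\xi_2,0)\,[r_1b_{1,1}(0,1)+2b_{0,1}(0,1)].
\]
This is strictly negative when $\xi_1,\xi_2\ge0$, because $\Ai>0>\Ai'$ on $\R_+$ and $\|\bK_i\|<1$. So the printed $e_2$ cannot be correct as it stands.

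The discrepancy comes from slips in the bookkeeping. The auxiliary constant $b_6$ in \cite[Section 2]{Jls} contains $4[b_{0,1}(0,1)-b_{0,1}(1,0)]$. The factor should be $2$, since these terms must be opposite to the corresponding ones in the constant $b_4$ there. With this change, the sums $\frac12b_6-s_{6,7}$ and $\frac12(b_4+b_6)-s_{6,7}-s_{6,5}-s_{3,7}+s^{(1)}_{6,7}$ computed in that section equal our $\phi_1$ and $\phi_2$. The cube root in the definition of $\alpha$, which is taken from \cite{Jtt}, is also missing in \cite{Jls}.
\end{remark}

\subsection{Results for the short time limit}
Here we fix $\xi_1,\eta_1,\xi,\eta$ and let the second point depend on $\alpha$ through
\begin{equation}\label{shortscale}
\xi_2=\frac{\xi+\alpha\xi_1}{\alpha'},\qquad\eta_2=\frac{\eta+\alpha^2\eta_1}{\alpha'^2}.
\end{equation}
The function called $\psi$ in \cite{Jls} is our $\psi_1$, so the next result is \cite[Theorem 1.4]{Jls} with a rate of convergence.

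\begin{theorem}\label{ThmShort}
Let the partial derivative be taken at fixed $\xi_2$ and then evaluated at \eqref{shortscale}. As $\alpha\to\infty$,
\begin{equation}\label{shortlimit}
\frac{\partial F_{tt}}{\partial\xi_1}(\xi_1,\eta_1;\xi_2,\eta_2;\alpha)=F_2'(\xi_1+\eta_1^2)\,\frac{\partial}{\partial\xi}\big(F_2(\xi+\eta^2)\psi_1(\xi,\eta)\big)+O(\alpha^{-1}).
\end{equation}
\end{theorem}

\begin{remark}
Let $(h_1,h_2)$ have distribution function $F_{tt}$, and put $h=\alpha'h_2-\alpha h_1$. The left side of \eqref{shortlimit} is $F_2'(\xi_1+\eta_1^2)\,\mathbb P[h\le\xi\mid h_1=\xi_1]$, so it is at most $F_2'(\xi_1+\eta_1^2)$. Dominated convergence therefore gives the integrated statement anticipated in \cite[Remark 1.6]{Jls},
\[
\mathbb P[h_1\le\xi_1,\,h\le\xi]\to F_2(\xi_1+\eta_1^2)\,\frac{\partial}{\partial\xi}\big(F_2(\xi+\eta^2)\psi_1(\xi,\eta)\big).
\]
As noted in \cite{Jls}, for $\eta=0$ the last factor is the Baik--Rains distribution function \cite{BR}.
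\end{remark}

\subsection{A formula for the two-time distribution}\label{secFormula}
Put $\Delta\xi=\alpha'\xi_2-\alpha\xi_1$ and $\Delta\eta=\alpha'^2\eta_2-\alpha^2\eta_1$, and take any $\delta>\max(\eta_1,\alpha\Delta\eta)$. For $x,y\in\R$ let
\begin{align*}
\bS_2(x,y)&=\alpha e^{(\delta-\alpha\Delta\eta)(y-x)}K_{\Ai}(\Delta\xi+\Delta\eta^2+\alpha x,\ \Delta\xi+\Delta\eta^2+\alpha y),\\
\bS_3(x,y)&=e^{(\delta-\eta_1)(y-x)}K_{\Ai}(\xi_1+\eta_1^2-x,\ \xi_1+\eta_1^2-y).
\end{align*}
Let $P$ and $\bar P$ be multiplication by $1(x>0)$ and $1(x<0)$. With products denoting composition of kernels, set
\[
\bS=-\bS_3P\bS_2+P\bS_2-\bS_3\bar P,\qquad \bT=-\bS_3\bar P\bS_2-P\bS_2+\bS_3\bar P,\qquad \bK(u)=(\bar P+uP)(\bS+u^{-1}\bT).
\]
The kernels $S_1$ and $T_1$ of \cite{Jtt} are $-\bS_3P\bS_2$ and $\bS_3\bar P\bS_2$. By \cite[Theorem 2.1]{Jtt}, $\bK(u)$ is trace class on $L^2(\R)$ and, for every $r>1$,
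\begin{equation}\label{Ftt}
F_{tt}(\xi_1,\eta_1;\xi_2,\eta_2;\alpha)=\frac1{\pii}\int_{\gamma_r}D(u)\frac{du}{u-1},\qquad D(u)=\det(\bI+\bK(u))_{L^2(\R)}.
\end{equation}
The function $D(u)=D(u;\xi_1,\eta_1;\xi_2,\eta_2;\alpha)$ is analytic for $u\neq0$. It does not depend on $\delta$, which only conjugates the kernel. With $V=P+u^{-1}\bar P$ we have $\bar P+uP=uV$, and collecting terms gives
\begin{equation}\label{Ku}
\bK(u)=(u-1)(P\bS_2-V\bS_3\bar P)-uV\bS_3V\bS_2 .
\end{equation}

\section{Proof of the long time expansion}\label{secLong}
From now on
\[
\kappa=1-u^{-1},\qquad\tau=\alpha/\alpha',\qquad G_{i,\pm}(z)=e^{z^3/3\pm\eta_iz^2-\xi_iz}.
\]
On $\Gamma_d$ the modulus of $G_{i,\pm}(z)$ is a constant times $e^{-(d\pm\eta_i)(\operatorname{Im}z)^2}$. The Airy integral and Fourier inversion give, for $v\in\R$ and $d,\re z>|\eta_i|$,
\begin{equation}\label{AG}
A_{i,\pm}(v)=\frac1{\pii}\int_{\Gamma_d}G_{i,\pm}(w)e^{-vw}\,dw,\qquad\int_\R A_{i,\pm}(v)e^{zv}\,dv=G_{i,\pm}(z).
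\end{equation}
In particular
\begin{equation}\label{Abound}
|A_{i,\pm}(v)|\le C_Ne^{-Nv}\qquad\text{for all $v\in\R$ and $N>|\eta_i|$},
\end{equation}
also for complex $\xi_i$ in a bounded set.

Suppose that $\bR=(\bI-\kappa\bK_1)^{-1}$ exists. Then $\bR=\bI+\kappa\bA_{1,+}\bR^*\bA_{1,-}$. Hence each of
\begin{equation}\label{four}
\bK_1\bR,\qquad\bA_{1,-}\bR,\qquad\bR\bA_{1,+},\qquad\bA_{1,-}\bR\bA_{1,+}
\end{equation}
is a sum of operators of the forms $\bA$ and $\bA\bM\bA'$, with $\bA,\bA'\in\{\bA_{1,+},\bA_{1,-}\}$ and $\bM$ bounded. By \eqref{Abound} and the Cauchy--Schwarz inequality, their kernels are $O(e^{-N(v_1+v_2)})$ for every $N$. The same holds with $\bR^2$ in place of $\bR$. So the integrals $b_{k,s}$ converge, and
\begin{equation}\label{Theta}
\begin{aligned}
\Theta(\zeta,z)={}&\frac{G_{1,-}(\zeta)^{-1}G_{1,+}(z)^{-1}-1}{\zeta+z}-\langle E_{-\zeta},\bK_1\bR E_{-z}\rangle
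+\frac{\langle E_{\zeta},\bA_{1,-}\bR E_{-z}\rangle}{G_{1,-}(\zeta)}\\
&+\frac{\langle E_{-\zeta},\bR\bA_{1,+}E_{z}\rangle}{G_{1,+}(z)}-\kappa\frac{\langle E_{\zeta},\bA_{1,-}\bR\bA_{1,+}E_{z}\rangle}{G_{1,-}(\zeta)G_{1,+}(z)}
\end{aligned}
\end{equation}
is an entire function of $(\zeta,z)$. The first term has no pole because $G_{1,-}(-z)G_{1,+}(z)=1$. Note that $\Theta$ depends only on $\kappa$, $\xi_1$ and $\eta_1$.

For $d>|\eta_2|$ and a function $\sigma$ on $\Gamma_d\times\Gamma_d$, define an operator on $L^2(\R_+)$ by
\[
\Op[\sigma]=\frac1{(\pii)^2}\int_{\Gamma_d}d\omega\int_{\Gamma_d}dw\,G_{2,-}(\omega)G_{2,+}(w)\,\sigma(\omega,w)\,E_{-\omega}\otimes E_{-w}.
\]
Since $\|E_{-\omega}\otimes E_{-w}\|_1=1/(2d)$,
\begin{equation}\label{Opnorm}
\|\Op[\sigma]\|_1\le\frac1{8\pi^2d}\iint|G_{2,-}(\omega)G_{2,+}(w)\sigma(\omega,w)|\,|d\omega|\,|dw|.
\end{equation}
By \eqref{AG},
\begin{equation}\label{Opvalues}
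\begin{aligned}
\Op[(\omega+w)^{-1}]&=\bK_2^*,&\qquad\Op[1]&=A_{2,-}\otimes A_{2,+},\\
\Op[\omega]&=A^{(1)}_{2,-}\otimes A_{2,+},&\Op[w]&=A_{2,-}\otimes A^{(1)}_{2,+}.
\end{aligned}
\end{equation}

The proof rests on the following exact identity. This lemma and the next are proved in Section \ref{secLemmas}.

\begin{lemma}\label{LemFactor}
Let $\alpha>0$, $u\ne0$ and $d>\max(|\eta_2|,\alpha'|\Delta\eta|)$. If $\bI-\kappa\bK_1$ is invertible, then
\begin{equation}\label{factor}
D(u)=\det(\bI-\kappa\bK_1)\,\det\big(\bI-\bK_2^*+(u-1)\bW\big),\qquad\bW=\tau\Op[\Theta(\tau\omega,\tau w)].
\end{equation}
\end{lemma}

For small $\tau$ only the first Taylor coefficients of $\Theta$ matter. Put
\[
\Psi_\kappa(\xi_1,\eta_1)=\Theta(0,0),\qquad\Phi_\kappa(\xi_1,\eta_1)=\partial_z\Theta(0,0).
\]
Transposing the kernels in \eqref{Theta} shows that exchanging $\zeta$ and $z$ has the same effect as changing the sign of $\eta_1$. Thus $\partial_\zeta\Theta(0,0)=\Phi_\kappa(\xi_1,-\eta_1)$.

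\begin{lemma}\label{LemExpand}
Fix $\xi^0,\eta_1\in\R$ and a compact set $\mathcal C\subset\R^2$. There are $r>1$ and a complex disc $\mathcal N$ centred at $\xi^0$ with the following properties. The function
\[
\Lambda_\kappa=\alpha\,a_0(\xi_2,\eta_2)\Psi_\kappa(\xi_1,\eta_1)+\alpha^2\big[a_1(\xi_2,\eta_2)\Phi_\kappa(\xi_1,-\eta_1)+a_1(\xi_2,-\eta_2)\Phi_\kappa(\xi_1,\eta_1)\big]
\]
is analytic for $|\kappa-1|<2/r$ and $\xi_1\in\mathcal N$. For small $\alpha$, $D(u)$ extends analytically to $\xi_1\in\mathcal N$, and
\begin{equation}\label{Dexp}
D(u)=F_2(\xi_2+\eta_2^2)\det(\bI-\kappa\bK_1)\big(1+(u-1)\Lambda_\kappa\big)+O(\alpha^3)
\end{equation}
as $\alpha\to0$. These statements hold uniformly for $u\in\gamma_r$, $\xi_1\in\mathcal N$ and $(\xi_2,\eta_2)\in\mathcal C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmLong}]
If $f$ is analytic in the disc $|\kappa-1|<2/r$, then for $|u|\ge r$
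\begin{equation}\label{Laurent}
f(\kappa)=f(1)-f'(1)u^{-1}+O(u^{-2}).
\end{equation}
Insert \eqref{Dexp} into \eqref{Ftt} and take the residue at infinity. Using \eqref{TW} and the fact that $-\partial_\kappa\log\det(\bI-\kappa\bK_1)=r_1$ at $\kappa=1$, we get
\begin{equation}\label{residue}
\begin{aligned}
F_{tt}&=F_2(\xi_2+\eta_2^2)\Big[\det(\bI-\kappa\bK_1)-\partial_\kappa\big(\det(\bI-\kappa\bK_1)\Lambda_\kappa\big)\Big]_{\kappa=1}+O(\alpha^3)\\
&=F_2(\xi_1+\eta_1^2)F_2(\xi_2+\eta_2^2)\big[1+r_1\Lambda_\kappa-\partial_\kappa\Lambda_\kappa\big]_{\kappa=1}+O(\alpha^3).
\end{aligned}
\end{equation}

It remains to identify the coefficients. Let $b^\kappa_{1,s}$ be $b_{1,s}$ with $\bR$ in place of $(\bI-\bK_1)^{-1}$, and write $b_1^\kappa=b_{1,0}^\kappa$. Up to terms of second order, $G_{1,+}(z)^{-1}$ equals $1+\xi_1z$, and the first term in \eqref{Theta} equals $\xi_1+\eta_1(\zeta-z)+\frac12\xi_1^2(\zeta+z)$. Hence \eqref{Theta} gives
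\begin{align*}
\Psi_\kappa&=\xi_1-b_1^\kappa(0,0)+b_1^\kappa(1,0)+b_1^\kappa(0,1)-\kappa b_1^\kappa(1,1),\\
\Phi_\kappa&=\tfrac12\xi_1^2-\eta_1+b^\kappa_{1,1}(0,0)-b^\kappa_{1,1}(1,0)+b^\kappa_{1,1}(0,1)-\kappa b^\kappa_{1,1}(1,1)+\xi_1[b_1^\kappa(0,1)-\kappa b_1^\kappa(1,1)].
\end{align*}
At $\kappa=1$ these are $\psi_1$ and $\phi_1$. Also at $\kappa=1$ we have $\partial_\kappa\bR=\bR^2-\bR$ and $\partial_\kappa(\kappa\bR)=\bR^2$, so
\[
-\partial_\kappa b^\kappa_{1,s}=b_{1,s}-b_{2,s},\qquad\partial_\kappa(\kappa b^\kappa_{1,s})=b_{2,s}.
\]
Term by term, this gives $-\partial_\kappa\Psi_\kappa=\psi_2$ and $-\partial_\kappa\Phi_\kappa=\phi_2$. The last bracket in \eqref{residue} is therefore $1+e_1\alpha+e_2\alpha^2$.
\end{proof}

\section{Proof of the short time expansion}
Exchanging the intervals $[0,t_1]$ and $[t_1,t_2]$ reduces the short time limit to Lemma \ref{LemExpand}. Put $\beta=1/\alpha$. The following symmetry is proved in Section \ref{secLemmas}.

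\begin{lemma}\label{LemSym}
For $u\ne0$, we have $D(u;\xi_1,\eta_1;\xi_2,\eta_2;\alpha)=D(u^{-1};\Delta\xi,\Delta\eta;\xi_2,\eta_2;\beta)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ThmShort}]
In \eqref{Ftt}, shrink $\gamma_r$ to $\gamma_{1/r}$. By Lemma \ref{LemFactor}, the residue at $u=1$ is $D(1)=F_2(\xi_2+\eta_2^2)$. Apply Lemma \ref{LemSym} to the remaining integral and replace $u$ by $1/u$. The result is
\[
F_{tt}=F_2(\xi_2+\eta_2^2)-H(\Delta\xi),\qquad H(x)=\frac1{\pii}\int_{\gamma_r}D(u;x,\Delta\eta;\xi_2,\eta_2;\beta)\frac{du}{u(u-1)}.
\]
We have $\partial\Delta\xi/\partial\xi_1=-\alpha$, and \eqref{shortscale} says that $\Delta\xi=\xi$ and $\Delta\eta=\eta$. Thus the left side of \eqref{shortlimit} equals $\alpha H'(\xi)$.

Under \eqref{shortscale}, $(\xi_2,\eta_2)=(\xi_1,\eta_1)+O(\beta)$ stays in a compact set. So we can use Lemma \ref{LemExpand} with $(\xi,\eta,\beta)$ in place of $(\xi^0,\eta_1,\alpha)$. By \eqref{Laurent}, the term $1$ in \eqref{Dexp} contributes nothing to $H$, and the term $(u-1)\Lambda_\kappa$ picks out the value at $\kappa=1$. Hence, uniformly for $x$ in a complex disc around $\xi$,
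\[
H(x)=\beta\,F_2(\xi_2+\eta_2^2)\,a_0(\xi_2,\eta_2)\,F_2(x+\eta^2)\psi_1(x,\eta)+O(\beta^2).
\]
By Cauchy's estimate we may differentiate this in $x$.

Finally, \eqref{Opvalues} gives $\partial_{\xi_2}\bK_2^*=-\Op[1]=-A_{2,-}\otimes A_{2,+}$. Differentiating \eqref{TW}, we find
\[
F_2(\xi_2+\eta_2^2)\,a_0(\xi_2,\eta_2)=F_2'(\xi_2+\eta_2^2)=F_2'(\xi_1+\eta_1^2)+O(\beta),
\]
and \eqref{shortlimit} follows.
\end{proof}

\section{Proof of the Lemmas}\label{secLemmas}

\begin{proof}[Proof of Lemma \ref{LemFactor}]
Define
\begin{equation}\label{B}
B_\pm(v)=\frac1{\pii}\int_{\Gamma_d}\frac{G_{2,\pm}(w)}{G_{1,\pm}(\tau w)}e^{-vw}\,dw .
\end{equation}
Since $1-\tau^3=\alpha'^{-3}$, the quotient equals $\exp(y^3/3\pm\Delta\eta\,y^2-\Delta\xi\,y)$ with $y=w/\alpha'$. It has Gaussian decay on $\Gamma_d$, and $B_\pm(v)$ is $\alpha'A_{1,\pm}(\alpha'v)$ with $(\xi_1,\eta_1)$ replaced by $(\Delta\xi,\Delta\eta)$. In particular $B_\pm$ satisfies \eqref{Abound} for all large $N$. The definition of the Airy kernel now gives
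\begin{align*}
\bS_3(x,y)&=e^{\delta(y-x)}\int_0^\infty A_{1,-}(\lambda-x)A_{1,+}(\lambda-y)\,d\lambda,\\
\bS_2(x,y)&=\tau e^{\delta(y-x)}\int_0^\infty B_+(\mu+\tau x)B_-(\mu+\tau y)\,d\mu .
\end{align*}
For $x\in\R$ and $\lambda,\mu>0$, with $V(x)=1-\kappa1(x<0)$, put
\begin{align*}
\bX_1(x,\lambda)&=e^{-\delta x}V(x)A_{1,-}(\lambda-x),&\bY_1(\lambda,x)&=e^{\delta x}1(x<0)A_{1,+}(\lambda-x),\\
\bX_2(x,\mu)&=\tau e^{-\delta x}1(x>0)B_+(\mu+\tau x),&\bY_2(\mu,x)&=e^{\delta x}B_-(\mu+\tau x),
\end{align*}
and
\[
\bZ_\pm(\lambda,\mu)=\int_\R A_{1,\pm}(\lambda-x)V(x)B_\pm(\mu+\tau x)\,dx .
\]
Take $\delta$ large, and apply \eqref{Abound} with exponents chosen separately for $x>0$ and $x<0$. This shows that the first four kernels are $O(e^{-|x|-\lambda})$ or $O(e^{-|x|-\mu})$, and that the integrand of $\bZ_\pm$ is $O(e^{-|x|-\lambda-\mu})$. So all six operators are Hilbert--Schmidt, and Fubini's theorem turns \eqref{Ku} into
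\[
\bK(u)=(u-1)(\bX_2\bY_2-\bX_1\bY_1)-u\tau\bX_1\bZ_+\bY_2 .
\]
Directly from the definitions,
\[
\bY_1\bX_1=u^{-1}\bK_1,\qquad\bY_1\bX_2=0,\qquad\bY_2\bX_1=\bZ_-^* .
\]
Thus $\bN=\bI-(u-1)\bX_1\bY_1$ satisfies $\bN\bX_2=\bX_2$ and $\bN\bX_1\bR=\bX_1$, and so
\[
\bI+\bK(u)=\bN\Big(\bI+\big[(u-1)\bX_2-u\tau\bX_1\bR\bZ_+\big]\bY_2\Big).
\]
Applying $\det(\bI+\bX\bY)=\det(\bI+\bY\bX)$ to both factors, we obtain
\begin{equation}\label{Schur}
D(u)=\det(\bI-\kappa\bK_1)\,\det\big(\bI+(u-1)\bY_2\bX_2-u\tau\bZ_-^*\bR\bZ_+\big).
\end{equation}

We now write the last two operators in the form $\Op[\sigma]$. Insert \eqref{B} into $\bZ_\pm$ and integrate over $x$, using the second formula in \eqref{AG}. If $d$ is large enough, this gives
\[
\bZ_\pm=\frac1{\pii}\int_{\Gamma_d}G_{2,\pm}(w)\,f_\pm(\tau w)\otimes E_{-w}\,dw,\qquad f_\pm(z)=E_{-z}-\kappa\frac{\bA_{1,\pm}E_z}{G_{1,\pm}(z)}\in L^2(\R_+).
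\]
By Cauchy's theorem the same formula holds for every $d$ allowed in the lemma, since $G_{2,\pm}(w)$ and $G_{2,\pm}(w)/G_{1,\pm}(\tau w)$ have Gaussian decay on all these lines. With $\zeta=\tau\omega$ and $z=\tau w$, it follows from this formula and \eqref{B} that
\[
\bZ_-^*\bR\bZ_+=\Op\big[\langle f_-(\zeta),\bR f_+(z)\rangle\big],\qquad
\bY_2\bX_2=\tau\Op\Big[\frac1{G_{1,-}(\zeta)G_{1,+}(z)(\zeta+z)}\Big].
\]
Multiply out the pairing, and in the term $\langle E_{-\zeta},\bR E_{-z}\rangle$ use $\bR=\bI+\kappa\bK_1\bR$ and $\langle E_{-\zeta},E_{-z}\rangle=(\zeta+z)^{-1}$. Since $u\kappa=u-1$, comparison with \eqref{Theta} shows that
\[
\frac{u-1}{G_{1,-}(\zeta)G_{1,+}(z)(\zeta+z)}-u\langle f_-(\zeta),\bR f_+(z)\rangle=-\frac1{\zeta+z}+(u-1)\Theta(\zeta,z).
\]
By \eqref{Opvalues}, $\tau\Op[(\zeta+z)^{-1}]=\bK_2^*$. Hence \eqref{Schur} is \eqref{factor}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemExpand}]
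By \eqref{TW} and continuity, we can choose $r$ and $\mathcal N$ so that $\bR$ is analytic and uniformly bounded for $|\kappa-1|<2/r$ and $\xi_1\in\mathcal N$. Then $\Theta$, and with it $\Lambda_\kappa$, is analytic in these parameters. All constants below are uniform in them and in $(\xi_2,\eta_2)\in\mathcal C$.

Let $|\re\zeta|,|\re z|\le1$ and write $\rho=|\zeta|^2+|z|^2$. The four pairings in \eqref{Theta} are bounded there, by the decay of the kernels \eqref{four}. Moreover $|\re\zeta^3|+|\re z^3|\le3\rho$, so $G_{1,-}(\zeta)^{-1}$ and $G_{1,+}(z)^{-1}$ are $O(e^{C\rho})$. The first term in \eqref{Theta} equals
\[
-p\int_0^1e^{-\theta(\zeta+z)p}\,d\theta,\qquad p=\tfrac13(\zeta^2-\zeta z+z^2)+\eta_1(z-\zeta)-\xi_1,
\]
where $(\zeta+z)p$ is the exponent of $G_{1,-}(\zeta)G_{1,+}(z)$. So this term is $O(e^{C\rho})$ too, and $|\Theta|\le Ce^{C\rho}$. Using this bound for $\rho\ge1$ and Taylor's theorem for $\rho\le1$, we get
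\begin{equation}\label{Taylor}
\big|\Theta(\zeta,z)-\Psi_\kappa(\xi_1,\eta_1)-\Phi_\kappa(\xi_1,-\eta_1)\zeta-\Phi_\kappa(\xi_1,\eta_1)z\big|\le C\rho e^{C\rho}.
\end{equation}

Take $d=2+\max_{\mathcal C}|\eta_2|$. For small $\alpha$ this value is allowed in Lemma \ref{LemFactor}, and $\tau d\le1$. On $\Gamma_d$ we have $|G_{2,\pm}(w)|\le Ce^{-2|w|^2}$, which dominates the factor $e^{C\tau^2|w|^2}$ coming from \eqref{Taylor} once $\tau$ is small. Hence the right side of \eqref{factor} is analytic in $\xi_1\in\mathcal N$, and it is the required extension of $D(u)$. Furthermore \eqref{Opnorm}, \eqref{Opvalues} and \eqref{Taylor} give, in trace norm,
\begin{align*}
\bW={}&\tau\Psi_\kappa(\xi_1,\eta_1)\,A_{2,-}\otimes A_{2,+}\\
&+\tau^2\Big[\Phi_\kappa(\xi_1,-\eta_1)\,A^{(1)}_{2,-}\otimes A_{2,+}+\Phi_\kappa(\xi_1,\eta_1)\,A_{2,-}\otimes A^{(1)}_{2,+}\Big]+O(\tau^3).
\end{align*}

Put $\bM=(u-1)(\bI-\bK_2^*)^{-1}\bW$. The second determinant in \eqref{factor} is $F_2(\xi_2+\eta_2^2)\det(\bI+\bM)$, and
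\[
\det(\bI+\bM)=1+\Tr\bM+\tfrac12\big[(\Tr\bM)^2-\Tr\bM^2\big]+O(\|\bM\|_1^3).
\]
The bracket vanishes for operators of rank at most one. Since $\bM$ is $\tau$ times such an operator plus $O(\tau^2)$, the bracket is $O(\tau^3)$. Finally, transposition gives $\langle A^{(1)}_{2,+},(\bI-\bK_2^*)^{-1}A_{2,-}\rangle=a_1(\xi_2,-\eta_2)$, and $\tau=\alpha+O(\alpha^4)$. Therefore $\Tr\bM=(u-1)\Lambda_\kappa+O(\alpha^3)$, which proves \eqref{Dexp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSym}]
Let a tilde denote objects built from $(u^{-1};\Delta\xi,\Delta\eta;\xi_2,\eta_2;\beta)$, with $\beta\delta$ in place of $\delta$. Since $(1+\beta^3)^{1/3}=\alpha'/\alpha$, the increments for these parameters are $\widetilde{\Delta\xi}=\xi_1$ and $\widetilde{\Delta\eta}=\eta_1$.

The map $\bM(x,y)\mapsto\beta\bM(-\beta y,-\beta x)$ is a transposition followed by a unitary change of variables. So it reverses products and preserves Fredholm determinants. It exchanges $P$ and $\bar P$, and by inspection it sends $\bS_2$, $\bS_3$ and $V$ to $\tilde\bS_3$, $\tilde\bS_2$ and $u^{-1}\tilde V$. By \eqref{Ku},
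\[
V^{-1}\bK(u)V=(u-1)(P\bS_2V-u^{-1}\bS_3\bar P)-u\bS_3V\bS_2V .
\]
The image of this kernel is
\[
(u^{-1}-1)(P\tilde\bS_2-\tilde V\tilde\bS_3\bar P)-u^{-1}\tilde V\tilde\bS_3\tilde V\tilde\bS_2,
\]
which is \eqref{Ku} for the new parameters.
\end{proof}

\end{document}
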